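\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\x{\stackrel{\textstyle\otimes}{,}}
\newcommand{\case}[1]{\medskip\noindent\underline{#1.}\ }
\title{Classical $R$-matrix structures for the Calogero models on Coxeter orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every orbit of a finite reflection group carries a Lax matrix for the
associated Calogero model. We classify the orbits for which the rational
Lax matrix has a momentum-independent $R$-matrix: they are the vector
orbits of $A_n$, $B_n$ and $D_n$. All other orbits are also excluded for
the hyperbolic and trigonometric potentials and, in rank at least four,
for the elliptic potential with spectral parameter. For every orbit we
give an explicit $R$-matrix which is rational in the momenta.
\end{abstract}

\section{Introduction}

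Olshanetsky and Perelomov \cite{OP} attached to each root system $\Phi$
the Hamiltonians
\begin{equation}
{\cal H}=p^2+\sum_{\alpha>0}g_\alpha^2|\alpha|^2\,v(\alpha\cdot q),
\qquad \{p_j,q_k\}=\delta_{jk},
\end{equation}
with $v(u)=u^{-2}$ (Type I), $\sinh^{-2}u$ (Type II), $\sin^{-2}u$
(Type III) or $\wp(u)$ (Type IV). Here $\Phi$ is reduced and irreducible,
of rank $n$, in a Euclidean space $V$. It is crystallographic for Types
II--IV. Its reflection group is $W$, and the couplings $g_\alpha$ are
$W$-invariant and non-zero.

For $A_n$ and Types I--III, Avan and Talon \cite{AT} found an $R$-matrix
which depends on the positions only. They expected a similar one for the
other root systems. For the classical series such matrices are now known,
both for Type IV \cite{Sk,BS} and for $B_n$, $C_n$, $D_n$
\cite{ABT,FW,Pu}, most recently with five elliptic couplings \cite{DZ}.
Those of $A_n$, Types I--III, were classified in \cite{FP}.

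Forger and Winterhalder \cite{FW} showed that an Ansatz modelled on
\cite{AT}, with values in the simple Lie algebra of $\Phi$, works only for
$A_n$. This does not decide the exceptional cases, whose standard Lax
matrices \cite{DP,BCS,Ch} do not lie in that Lie algebra. The universal
Lax matrix of \cite{BCS,Ch} is indexed by an orbit $O=W\xi$, with
$0\ne\xi\in V$:
\begin{equation}
L=\sum_{\mu\in O}(\mu\cdot p)E_{\mu\mu}
+i\sum_{\alpha>0}\sum_{\mu\in O}g_\alpha(\alpha\cdot\mu)\,
w(\alpha\cdot q)\,E_{\mu,s_\alpha\mu}.
\label{L}
\end{equation}
For Types I, II, III one takes $w(u)=1/u$, $\coth u$, $\cot u$. For Type
IV one omits the terms with $\alpha\cdot\mu=0$ and uses
\begin{equation}
w(u)=\frac{\vartheta'(0)\,\vartheta(u+z\,\alpha^\vee\!\cdot\mu)}
{\vartheta(u)\,\vartheta(z\,\alpha^\vee\!\cdot\mu)},
\label{ell}
\end{equation}
where $\vartheta$ is the odd theta function and $z$ the spectral
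parameter. An $R$-matrix is a solution of
\begin{equation}
\{L\x L\}=[R,L\otimes{\bf 1}]-[R^\Pi,{\bf 1}\otimes L],
\label{R}
\end{equation}
where $\Pi$ exchanges the two factors. For Type IV the factors carry
parameters $z,z'$, which $\Pi$ exchanges too.

Call $O$ \emph{classical} if, up to similarity, it is the regular simplex
with $W=W(A_n)$, or the set $\{\pm e_1,\dots,\pm e_n\}$ with $W=W(B_n)$ or
$W(D_n)$. This includes the octahedron of $A_3=D_3$, both squares of $B_2$
and the three eight-point orbits of $D_4$. The principal theorem makes no
Ansatz on $R$.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Let $w$ be any odd meromorphic function with a simple pole at $0$. If
(\ref{L}) has a momentum-independent $R$-matrix on some open set of
positions, then $O$ is classical. For $w=1/u$ the converse holds.

(b) Let $n\ge4$ and let $w$ be given by (\ref{ell}). If such an $R$-matrix
exists for a single pair $(z,z')$, then $O$ is classical.}

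\medskip
Thus no orbit of $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, $H_3$ or $H_4$ has the
structure found in \cite{AT}. When momenta are allowed, one formula covers
all orbits. Let $I_1,\dots,I_n$ be the commuting Hamiltonians and
$M_1,\dots,M_n$ their Lax partners. For a constant $\zeta$ put
$D_k=\partial/\partial p_k+\zeta\,\partial/\partial q_k$ and
$J_{jk}=D_kI_j$.

\medskip\noindent{\bf Theorem 2.} {\it
For every orbit and Types I--IV, the matrix
\begin{equation}
R=\sum_{j,k=1}^n(J^{-1})_{kj}\;M_j\otimes D_kL
\label{Rgen}
\end{equation}
satisfies (\ref{R}) wherever $\det J\ne0$. For $\zeta=0$ this is a dense
open set. For Types I and II with real couplings and $\zeta=i$, it
contains the whole real phase space.}

\medskip
That some $R$-matrix exists at generic points follows from Babelon and
Viallet \cite{BV}; see also \cite{Br}. Theorem 2 adds a formula which
needs no diagonalization of $L$ and is globally regular in the scattering
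cases.

Section 2 recalls the Lax partners. Section 3 reduces Theorem 1 to linear
algebra for the rational potential. Sections 4 and 5 prove it in rank two
and in higher rank, and Section 6 proves Theorem 2.

\section{The Lax representation for a general root system}

We follow Chalykh \cite{Ch}. Put $\nu=0,1,i$ for Types I, II, III. For
$\eta\in V$ and $v\in W$ define matrices indexed by $u\in W$:
\begin{equation}
\begin{split}
T_\eta&=\sum_u(p\cdot u\eta)E_{uu}
+i\sum_{\beta>0}g_\beta(\beta\cdot\eta)
\sum_u\bigl(w(u\beta\cdot q)+\nu\bigr)E_{u,us_\beta},\\
\pi(v)&=\sum_uE_{u,uv}.
\end{split}
\label{T}
\end{equation}
The matrix (\ref{L}) is the restriction of
$T_\xi-i\nu\sum_{\beta>0}g_\beta(\beta\cdot\xi)\pi(s_\beta)$ to the
vectors fixed by the stabilizer of $\xi$.

Replacing $p$ by $\hbar\,\partial/\partial q$ gives the Dunkl and
Cherednik operators $\hat T_\eta$, conjugated by the ground state. These
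commute with each other, and $F(\hat T)$ commutes with $\pi(W)$ for every
invariant polynomial $F$ \cite{DC}. With the momenta ordered to the right,
write $F(\hat T)=I_F+\hbar M_F+O(\hbar^2)$. Then $I_F=F(T)$, and a
monomial $\eta_1\cdots\eta_m$ of $F$ contributes to $M_F$ the term
\begin{equation}
\sum_{r<s}\sum_k T_{\eta_1}\cdots
\frac{\partial T_{\eta_r}}{\partial p_k}\cdots
\frac{\partial T_{\eta_s}}{\partial q_k}\cdots T_{\eta_m}.
\end{equation}

The matrix $I_F$ is scalar. Indeed, for large regular $p$ and generic
$\eta$, the spectrum of $T_\eta$ is simple and its eigenvectors are close
to the basis vectors, which $\pi(W)$ permutes transitively. An eigenspace
of $I_F$ is stable under $T_\eta$ and $\pi(W)$, so it is the whole space.

Let $F_1,\dots,F_n$ be real basic invariants. The terms of order $\hbar$
in the commutation relations give, after restriction to $O$,
\begin{equation}
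\{I_j,I_k\}=0,\qquad \{I_j,L\}=[L,M_j].
\label{Lax}
\end{equation}
Both $I_j$ and $M_j$ are polynomial in $p$, and $I_j$ has leading term
$F_j(p)$. For Type IV, Hamiltonians $I_j$ and matrices $M_j(z)$ with the
same properties are constructed in Section 5 of \cite{Ch}.

\section{The equations for a momentum-independent $R$-matrix}

Write the two Lax matrices in (\ref{R}) as ${\rm diag}(\mu\cdot p)+A(q)$
and ${\rm diag}(\mu\cdot p)+A'(q)$. In case (a), $A'=A$. The letters
$a,b,c,d$ denote points of $O$, and $\partial_a=a\cdot\partial/\partial q$.

An \emph{edge} is a pair $(a,s_\alpha a)$ with $s_\alpha a\ne a$. The
entries of $A$ and $A'$ vanish off the edges. Since $O$ lies on a sphere,
a line through $a$ meets $O$ in at most one other point, which we call the
\emph{partner} of $a$ in that direction.

\case{Assumption} $R$ is a function of $q$ alone.

\medskip
Put $R=\sum\rho^{cd}\otimes E_{cd}$ and
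$R^\Pi=\sum E_{ab}\otimes\rho'^{ab}$. As in \cite{AT}, we separate the
terms of (\ref{R}) according to their degree in $p$:
\begin{gather}
\rho^{cd}_{ab}\,(b-a)=\rho'^{ab}_{cd}\,(d-c),\label{one}\\
[\rho^{cd},A]_{ab}-[\rho'^{ab},A']_{cd}
=\delta_{ab}\,\partial_aA'_{cd}-\delta_{cd}\,\partial_cA_{ab}.
\label{two}
\end{gather}
By (\ref{one}), the off-diagonal entries of $\rho^{cd}$ join partners in
the direction $c-d$, and $\rho^{cc}$ is diagonal. The same holds for
$\rho'$. Since (\ref{two}) is homogeneous in $(A,A')$, we drop the factor
$i$ and give $w$ the residue $1$.

\case{The classical orbits} For $w=1/u$ the solutions are known
\cite{AT,ABT,FW}. Take $\rho'=\rho$ and $\rho^{cc}=0$. For the simplex,
labelled by the particles,
$\rho^{cd}=(E_{dc}-E_{dd})/(q_c-q_d)$. For $\{\pm e_j\}$, labelled by
$\pm j$ with $q_{-j}=-q_j$,
\begin{equation}
\rho^{cd}=\frac{E_{dc}-E_{dd}+E_{-d,-c}-E_{-d,-d}}{q_c-q_d}.
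\end{equation}
To check (\ref{two}) in the second case, note that $A$ is a combination of
two matrices. For the first, with entries $1/(q_a-q_b)$, subtract the
$2n$-particle identities at $(c,d)$ and $(-c,-d)$. For the second,
$B=\sum_aE_{a,-a}/q_a$, use
$[\rho^{cd},B]=(E_{-d,c}-E_{d,-c})/(q_cq_d)$. This gives the converse in
Theorem 1(a).

\case{Reduced equations} Let $(c,d)$ be an edge. Put
$\chi=A'_{cd}/A'_{dc}$ and $\sigma^{cd}=\frac12(\rho^{cd}+\chi\rho^{dc})$.
Add (\ref{two}) for $(c,d)$ to $\chi$ times (\ref{two}) for $(d,c)$, and
multiply the right side by a new unknown $\epsilon$. We call the results
the \emph{reduced equations}.

The diagonal of $\rho'^{ab}$ cancels from them. The diagonal of
$\sigma^{cd}$ enters only through its differences along edges. The
unknowns are therefore $\epsilon$, these differences, and the off-diagonal
entries subject to (\ref{one}). An $R$-matrix gives a solution with
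$\epsilon=1$.

For odd $w$ the matrix $A$ is antisymmetric and $\chi=-1$. If $y^{ab}$
denotes the antisymmetric part of $\rho'^{ab}$, the reduced equations read
\begin{equation}
[\sigma^{cd},A]_{ab}=[y^{ab},A]_{cd}
+\epsilon\,\delta_{ab}\,\partial_aA_{cd}.
\label{red}
\end{equation}
Under $a\leftrightarrow b$ they split into two parts. In the \emph{even
part}, $\sigma^{cd}$ is symmetric and $y^{ab}=y^{ba}$. In the \emph{odd
part}, $\sigma^{cd}$ is antisymmetric, $y^{ab}=-y^{ba}$, and $\epsilon$ is
absent. If $\sigma^{cd}_{ab}=y^{ab}_{cd}=0$ for two parallel edges, then
(\ref{one}) shows that the corresponding entries of $\rho$ and $\rho'$
vanish.

Call a set of reduced equations an \emph{obstruction} if, for $w=1/u$ and
generic $q$, it forces the vanishing of $\epsilon$ and of every unknown
which occurs in it for general $A,A'$. In case (a) the set may consist of
even parts only, with their own unknowns.

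\medskip\noindent{\bf Lemma 1.} {\it If there is an obstruction, there is
no momentum-independent $R$-matrix on any open set.}

\medskip\noindent{\it Proof.} The equations form a homogeneous linear
system with coefficients meromorphic in $q$. As $\lambda\to0$, the
matrices $\lambda A(\lambda q)$ and $\lambda A'(\lambda q)$ tend to the
rational one, together with their derivatives. After a rescaling of the
unknowns, the system at $\lambda q$ thus tends to the rational system at
$q$, which has full column rank for generic $q$. So the given system has
full column rank somewhere, hence outside a proper analytic subset. There
it has no solution with $\epsilon=1$. \hfill$\Box$

\medskip
Until the end of Section 5 we may therefore take
$A_{a,s_\alpha a}=g_\alpha(\alpha\cdot a)/(\alpha\cdot q)$, with $q$
generic and all roots of square length $2$. Let $\alpha$ be the root along
$c-d$, and $s=s_\alpha$. For $a=b\ne sa$, (\ref{red}) gives
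\begin{equation}
\sigma^{cd}_{a,sa}+\sigma^{cd}_{sa,a}=2\epsilon x_{cd},
\qquad x_{cd}=\frac{\alpha\cdot c}{2\,\alpha\cdot q}.
\label{diag}
\end{equation}
Hence the symmetric part of $\sigma^{cd}$ is $\epsilon x_{cd}$ times the
permutation matrix of $s$, plus a diagonal matrix $t^{cd}=-t^{dc}$. For
$a\ne b$ the even part becomes
\begin{equation}
(t^{cd}_a-t^{cd}_b)A_{ab}+\epsilon x_{cd}(A_{sa,b}-A_{a,sb})
=y^{ab}_{c\bar c}A_{\bar cd}-A_{c\bar d}\,y^{ab}_{\bar dd}.
\label{even}
\end{equation}
Here $\bar c,\bar d$ are the partners in the direction $a-b$, and a term
is absent when there is no partner. In particular
\begin{equation}
t^{cd}_a=t^{cd}_b
\label{inv}
\end{equation}
for an edge $(a,b)$ parallel to $\alpha$. The same holds for an edge along
a root $\gamma\perp\alpha$ when $\pm\alpha,\pm\gamma$ are the only roots
in their plane. In both cases the other terms of (\ref{even}) vanish.

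Finally, let $V'\subset V$ be a subspace, and let $O_1,O_2\subset O$ be
orbits of the reflection group of $\Phi\cap V'$. The reduced equations
with $a,b\in O_1$ and $c,d\in O_2$ involve no other points. For instance,
if $\bar c$ is adjacent to $d$, then $\bar c-d\in V'$ and so
$\bar c\in O_2$. It is thus enough to find an obstruction on such a pair
of orbits.

\section{The dihedral orbits}

An orbit of the dihedral group $I_2(m)$, $m\ge3$, other than a point, is
either free or a regular $m$-gon. Let $\Omega$ be the rotation by
$\theta=2\pi/m$. In the first four cases below $O_1=O_2$.

\case{Free orbit, $m$ odd} Identify the plane with $\mathbb C$, so that
$c=e^{i\varphi}$ and $d=sc=e^{-i\varphi}$. The point $c$ has no partner in
the direction orthogonal to $c$. A partner of $d$ in that direction would
be $e^{3i\varphi}$, which lies in the orbit only if the orbit is a regular
$2m$-gon. As $m$ is odd, we can then choose $\varphi=\pi/2$, so that
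$d=-c$ has no partner either. By the symmetry $s$, neither point has a
partner in the direction orthogonal to $d$.

Put $a=\Omega c$, $b=\Omega^{-1}c$ and $X_f=\sigma^{cd}_{f,sf}$. The pairs
$(a,b)$ and $(sb,sa)$ are not edges, and their directions are orthogonal
to $c$ and $d$ respectively. So $\rho'$ does not occur in their reduced
equations, which read
\begin{equation}
X_aA_{sa,b}=A_{a,sb}X_{sb},\qquad X_{sb}A_{b,sa}=A_{sb,a}X_a .
\end{equation}
The pair $(sa,b)$ is an edge along some root $\beta\ne\pm\alpha$. The
determinant is a non-zero multiple of
$(\beta\cdot q)^{-2}-(s\beta\cdot q)^{-2}$. It does not vanish, because no
two roots are orthogonal for odd $m$. Hence $X_a=X_{sb}=0$. The pairs
$(b,a)$ and $(sa,sb)$ give $X_b=X_{sa}=0$, and (\ref{diag}) gives
$\epsilon=0$. This obstruction serves in both cases (a) and (b).

\case{Free orbit, $m$ even} Take $b=\Omega a$, so that $(a,b)$ is not an
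edge. The rotation orbit not containing $a$ has at least two points $d$
without a partner in the direction $a-b$. Indeed, the reflection
exchanging $a$ and $b$ either moves this rotation orbit off $O_1$, or
preserves it and fixes two of its points.

For such a point $d$, take $c=a$ and let $\beta$ be the root along $d-b$.
Since $A_{a,sb}/A_{db}=(\beta\cdot q)/(s\beta\cdot q)$, equation
(\ref{even}) gives
\begin{equation}
y^{ab}_{ab}=\epsilon\,
\frac{(\alpha\cdot a)(\alpha\cdot\beta)}{2\,s\beta\cdot q}.
\end{equation}
Here $\alpha\cdot\beta\ne0$, because $a$ and $b$ are not antipodal. The
root $s\beta$ is parallel to $a-sb$, and this direction is different for
the two choices of $d$. Thus $\epsilon=y^{ab}_{ab}=0$.

\case{The $m$-gon, $m\ge6$ even} Antipodal vertices form edges. Take
$d=-c$, a vertex $a$ neither parallel nor orthogonal to $c$, and its
mirror image $b$ in the line $\mathbb Rc$. The right side of (\ref{even})
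vanishes for $(a,b)$ and for $(sa,sb)$. By (\ref{inv}) the $t$ terms of
these two equations are equal, while the $\epsilon$ terms are opposite.
Hence $t^{cd}_a=t^{cd}_b$ and $\epsilon(A_{sa,b}-A_{a,sb})=0$. The edges
$(sa,b)$ and $(a,sb)$ are different diameters, so $\epsilon=0$.

\case{The $m$-gon, $m\ge5$ odd} Place the vertices at the angles
$j\theta$, $j\in\mathbb Z_m$, and take $q$ to be the unit vector at the
angle $\varphi$. Write $[j]=\sin j\theta$ and
$G_j=1/\sin(j\theta-\varphi)$. Every ordered pair of vertices is uniquely
of the form $(l+h,l-h)$. On this pair both $A$ and $x$ are constant
multiples of $[h]G_l$. For $(a,b)=(l+1,l-1)$ put
$Y(l,h)=y^{ab}_{l+h,l-h}/A_{ab}$, which is odd in $h$.

Take $(c,d)=(j+k,j-k)$. Divide (\ref{even}) by $A_{ab}$ and add the
equations for $l=j+r$ and $l=j-r$, where $k,r\ne0$. The $t$ terms cancel
by (\ref{inv}). Using
$\cot(j\theta-\varphi)(G_{j-1}+G_{j+1})=\cot\theta\,(G_{j-1}-G_{j+1})$,
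we obtain
\begin{equation}
\sum_\pm\Bigl(Y(j+r,k\pm r)\,G_{j+r\pm k}
-Y(j-r,k\pm r)\,G_{j-r\mp k}\Bigr)
=\epsilon'[k][r](G_{j-1}-G_{j+1}),
\label{poly}
\end{equation}
where $\epsilon'$ is a non-zero constant times $\epsilon$.

Suppose that (\ref{poly}) has non-zero solutions along a sequence
$\varphi\to0$. Only $G_0$ diverges in this limit. Normalize
$(Y,\epsilon'G_0)$ to length one and pass to a limit $(Z,Z_0)\ne0$.

For $j=-r-k\ne0$, divide (\ref{poly}) by $G_0$. The limit is
$Z(-k,k+r)=0$. Since $Z$ is odd in its second argument, $Z(l,h)=0$ for all
$l\ne0$. For $j=r$ and $k\ne\pm2r$, the limit of (\ref{poly}) is now
\begin{equation}
Z(0,k+r)-Z(0,k-r)=Z_0\,[k]^2[r]\,(\delta_{r,1}-\delta_{r,-1}).
\end{equation}
The left side is odd in $r$ and the right side is even, so both vanish.
The choice $k=r=1$, allowed because $m\ge5$, gives $Z_0=0$. The choice
$k=r$ gives $Z(0,h)=0$ whenever $3h\ne0$. If $3$ divides $m$, the choice
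$r=1$, $k=-1-m/3$ disposes of $h=\pm m/3$.

This contradicts $(Z,Z_0)\ne0$. So $Y=\epsilon=0$ for small $\varphi$, and
hence for generic $q$. The differences of $t$ then vanish by (\ref{even}).

\medskip
Only the triangle and the square remain, which proves Theorem 1(a) in rank
two. For higher rank we need the solutions on a pair of triangles.

\medskip\noindent{\bf Lemma 2.} {\it Let $O_1=\Delta$ and $O_2=\Delta'$ be
three-point orbits of a subsystem $A_2$. For each solution of (\ref{red})
there is a number $\eta=\eta(\Delta,\Delta')$ with the following property.
Let $(a,b)$ and $(c,d)$ be sides of $\Delta$ and $\Delta'$ with
$a-b=\kappa\alpha$, $c-d=\kappa'\alpha$ and $\kappa,\kappa'>0$. Let $f$ be
the third vertex of $\Delta$. Write $\alpha=\beta-\beta'$ with
$\beta,\beta'$ in $A_2$, and put $Q=(\beta\cdot q)(\beta'\cdot q)$. Then
the even part satisfies
\begin{equation}
t^{cd}_a-t^{cd}_f=\eta\,(c-d)\cdot q,\qquad
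y^{ab}_{cd}=\pm\,\kappa\,\frac{\eta Q-\epsilon/2}{\alpha\cdot q},
\label{tri}
\end{equation}
and the odd part satisfies
\begin{equation}
\kappa\,\sigma^{cd}_{ab}=\mp\,\kappa'\,y^{ab}_{cd}.
\label{triodd}
\end{equation}
The upper signs apply when the triangles point the same way, and the lower
signs otherwise.}

\medskip\noindent{\it Proof.} Let the roots be $e_i-e_k$, and put
$q_{ik}=q_i-q_k$. Up to translations the vertices are $\kappa_0e_i$ and
$\kappa_0'e_i$, where $\kappa_0=\pm\kappa$ and $\kappa_0'=\pm\kappa'$. Let
$\{i,k,l\}=\{1,2,3\}$. For $(a,b)=(i,k)$ and $(c,d)=(i,l)$, equation
(\ref{even}) reads
\[
t^{il}_i-t^{il}_k=\kappa_0'\,\frac{v_{ik}}{q_{kl}},\qquad
v_{ik}=v_{ki}=\frac{q_{ik}\,y^{ik}_{ik}}{\kappa_0}+\frac\epsilon2 .
\]
Exchange $i$ and $l$, and use $t^{il}_i=t^{il}_l$ and $t^{li}=-t^{il}$.
This gives $v_{ik}q_{ik}=v_{lk}q_{kl}$. Therefore
$\eta=v_{ik}/(q_{il}q_{kl})$ is the same for the three sides.

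The same component of the odd part reads
$\kappa_0\sigma^{il}_{il}=-\kappa_0'y^{ik}_{ik}$. Each of these two
entries is symmetric in its indices, so each is the same for the three
sides. Orienting both sides along $\alpha$ gives (\ref{tri}) and
(\ref{triodd}). \hfill$\Box$

\section{The orbits of higher rank}

In higher rank a root may lie in several subsystems $A_2$. Lemma 2 then
computes the same entry in several ways, and the results need not agree.

\case{A tetrahedron and an octahedron of $A_3$} Let $\Phi\cap V'=A_3$. Up
to translations and a common sign, take $O_2=\{c_i=\kappa'e_i\}$ and
$O_1=\{a_{ij}=\kappa(e_i+e_j)\}$, with $\kappa,\kappa'>0$. Let
$\{i,j,k,l\}=\{1,2,3,4\}$.

The subsystem $A_2$ which omits the index $j$ has one triangle in $O_2$.
In $O_1$ it has the triangle $\{a_{ij},a_{kj},a_{lj}\}$, which points the
same way, and the triangle $\{a_{ik},a_{il},a_{kl}\}$, which points the
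other way. Call their parameters $\eta_j^+$ and $\eta_j^-$.

By (\ref{inv}), $t^{c_ic_l}$ is invariant under the transpositions $(il)$
and $(jk)$. The first formula of (\ref{tri}) then gives
$\eta_j^\pm=\eta_k^\pm$, so there are only two parameters $\eta^\pm$. The
edge $(a_{ij},a_{kj})$ is parallel to $(c_i,c_k)$ and lies in one triangle
of each kind. The two resulting values of $y$ agree only if
\begin{equation}
\eta^+q_{il}q_{kl}+\eta^-q_{ij}q_{kj}=\epsilon .
\end{equation}
Exchanging $j$ and $l$ gives $\eta^+=\eta^-$. Exchanging $(i,k)$ and
$(j,l)$ then gives $\eta^+(q_{jl}^2-q_{ik}^2)=0$. So
$\eta^\pm=\epsilon=0$, and the even part vanishes.

For the same pair of edges, (\ref{triodd}) holds with both signs, so the
odd part vanishes too. By the remark after (\ref{red}), all entries of
$\rho$ and $\rho'$ on parallel edges vanish. This obstruction serves in
both cases (a) and (b).

\case{The cube of $B_3$} Denote the vertices $(\pm1,\pm1,\pm1)$ by their
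signs. Let $g$ and $g'$ be the couplings in the directions $e_i\pm e_j$
and $e_i$. Apply Lemma 2 with $\Delta=\Delta'$ a face of the inscribed
tetrahedron containing $({+}{+}{+})$.

Let $f,f'$ be the third vertices of the two faces through a side $(c,d)$.
Both are fixed by $s$, and $c,d$ have no partners in the direction $f-f'$.
So (\ref{even}) gives $t^{cd}_f=t^{cd}_{f'}$, and the two faces have the
same $\eta$. Their forms $Q$ differ, so the second formula of (\ref{tri})
gives $\eta=0$.

For $a=({+}{+}{+})$ and $b=({-}{-}{+})$ we thus have
$y^{ab}_{ab}=-\epsilon/(q_1+q_2)$. Now use (\ref{even}) with $c=a$ and
$d=({-}{+}{+})$. Here $A_{sa,b}=A_{a,sb}$, $A_{ab}=2g/(q_1+q_2)$ and
$A_{bd}=-g'/q_2$. Treating $b'=({-}{+}{-})$ in the same way, we find
\begin{equation}
t^{cd}_a-t^{cd}_b=\frac{\epsilon g'}{2g\,q_2},\qquad
t^{cd}_a-t^{cd}_{b'}=\frac{\epsilon g'}{2g\,q_3}.
\end{equation}
But $t^{cd}_b=t^{cd}_{b'}$ by (\ref{inv}). Hence $\epsilon=0$, and all the
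unknowns used vanish.

\case{The icosahedron of $H_3$} The vertices are the cyclic permutations
of $(0,\pm1,\pm\tau)$, where $\tau$ is the golden ratio. Each subsystem
$A_2$ divides them into two faces $\pm\Delta'$ and two large triangles
$\pm\Delta$.

Take $c,d=(\pm1,\tau,0)$. By (\ref{inv}), $t^{cd}$ is invariant under all
sign changes of the coordinates. So it takes one value on the points
$(\pm\tau,0,\pm1)$, which are the ends of the long edges parallel to
$c-d$. It takes one value on the points $(0,\pm1,\pm\tau)$, which are the
possible third vertices. By (\ref{tri}), $\eta(\Delta,\Delta')$ does not
depend on the choice of the large triangle, and it is the same for
adjacent faces. It is therefore a single number $\eta$.

Take $a,b=(\pm\tau,0,1)$. Changing the sign of the third coordinate fixes
$(c,d)$, exchanges the two subsystems $A_2$ containing $\alpha$, and sends
the edge $(a,b)$ to its antipode. So the pair of edges $(a,b)$, $(c,d)$
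has opposite signs in (\ref{tri}) for these two subsystems. This gives
$\eta(Q+Q')=\epsilon$. The two faces through $(c,d)$ have the third
vertices $(0,1,\pm\tau)$, and hence
\begin{equation}
\eta\,(\tau^{-2}q_2^2+\tau^2q_3^2-q_1^2)=\epsilon .
\end{equation}
The cyclic permutations of this equation hold as well. Thus
$\eta=\epsilon=0$, and all the unknowns used vanish.

\case{End of the proof of Theorem 1} Let $n\ge3$. The plane of a subsystem
$A_2$ then contains no other roots. If $\xi$ has a free orbit under such a
subsystem, Section 4 gives an obstruction. So we may assume that
\emph{every subsystem $A_2$ contains a root orthogonal to $\xi$.}

In a simply laced system this forces $\xi$ to be a multiple of a minuscule
weight. To see this, take $\xi$ dominant and suppose that it is not such a
multiple. The highest root then contains at least two simple roots,
counted with multiplicity, which are not orthogonal to $\xi$. Build the
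highest root by adding one simple root at a time, with all partial sums
being roots. When the second such simple root is added, we obtain roots
$\alpha,\beta,\alpha+\beta$, none of them orthogonal to $\xi$. The cases
are now as follows.

\begin{itemize}
\item $A_n$. The orbit consists of the $k$-subsets of $n+1$ letters. It is
classical unless $n\ge4$ and $2\le k\le n-1$. In that range the
permutations of four letters have both a tetrahedron and an octahedron as
orbits.

\item $D_n$, $n\ge4$. The non-classical orbits left are the half-spin
orbits with $n\ge5$. The permutations of four coordinates again give a
tetrahedron and an octahedron.

\item $E_6$, $E_7$, $E_8$. The orbits with $27$ and $56$ points contain a
half-spin orbit of $D_5$. There is no minuscule weight for $E_8$.

\item $B_n$, $C_n$. The subsystem $D_n$ leaves $\{\pm e_j\}$ and the cube.
The cube was excluded above for $n=3$. For $n\ge4$ it contains a
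tetrahedron and an octahedron of $A_3$.

\item $F_4$. The $D_4$ of long roots forces $\xi$ to be parallel to a
short root. The $D_4$ of short roots forces it to be parallel to a long
root. No orbit is left.

\item $H_3$. There are ten subsystems $A_2$, and each root lies in two. So
$\xi$ lies on at least five mirrors, and $O$ is the icosahedron.

\item $H_4$. There are $200$ subsystems $A_2$, and each root lies in ten.
Since $\xi$ lies on at most $15$ mirrors, no orbit is left.
\end{itemize}

Every non-classical orbit thus has an obstruction, and Lemma 1 proves (a).
For $n\ge4$ we used only a free orbit of $A_2$, or a tetrahedron with an
octahedron. This proves (b). \hfill$\Box$

\section{The $R$-matrix for an arbitrary orbit}

Where $J$ is invertible, put ${\cal D}_j=\sum_k(J^{-1})_{kj}D_k$, so that
${\cal D}_jI_l=\delta_{jl}$. The functions $u_k=q_k-\zeta p_k$ Poisson
commute and are annihilated by all the ${\cal D}_j$. Together with the
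$I_j$ they form local coordinates. For any two functions we have
\begin{equation}
\{f,h\}=\sum_j\bigl({\cal D}_jf\,\{I_j,h\}-\{I_j,f\}\,{\cal D}_jh\bigr),
\end{equation}
because both sides are biderivations which agree on these coordinates.
Apply this to the entries of $L$ and use (\ref{Lax}):
\begin{equation}
\{L\x L\}=\sum_j\bigl([M_j,L]\otimes{\cal D}_jL
-{\cal D}_jL\otimes[M_j,L]\bigr).
\end{equation}
This is (\ref{R}) with the matrix (\ref{Rgen}). For $\zeta=0$ the leading
term of $\det J$ in $p$ is the Jacobian of the basic invariants, which is
not zero.

Now take Type I or II, real couplings and $\zeta=i$. The $I_j$ are real.
Indeed, Hermitian conjugation changes $\nu$ to $-\nu$ in (\ref{T}), and
conjugation by the longest element of $W$ has the same effect on $F(T)$.
Since the $I_j$ commute,
\begin{equation}
JJ^\dagger=\frac{\partial I}{\partial p}
\Bigl(\frac{\partial I}{\partial p}\Bigr)^{T}
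+\frac{\partial I}{\partial q}
\Bigl(\frac{\partial I}{\partial q}\Bigr)^{T}.
\end{equation}
So $J$ is invertible wherever the $dI_j$ are independent. Their rank is
constant along the trajectories of $\cal H$, and we compute it at late
times.

In the chamber $\alpha\cdot q>0$ the motion obeys $\dot q=2p$ and
$\dot p=\sum_{\alpha>0}g_\alpha^2|\alpha|^2\psi(\alpha\cdot q)\,\alpha$,
where $\psi=-v'$ is positive and decreasing. The momentum is bounded, and
its product with every dominant vector is monotone. Hence $p$ tends to a
limit $p^+$, which lies in the closed chamber.

Suppose that some positive roots are orthogonal to $p^+$. Let $\varrho$ be
their sum and put $f=\varrho\cdot q>0$. Then $\dot f\to0$ and $f=o(t)$.
These roots satisfy $\varrho\cdot\alpha>0$ and $\alpha\cdot q\le f$. For
the other positive roots, $\alpha\cdot q$ grows linearly in time. So for
large $t$,
\[
\ddot f\ge C_1\psi(f)-C_2\psi(C_3t)\ge\tfrac12C_1\psi(f),
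\]
with positive constants $C_i$. Thus $f$ is eventually convex, and it is
decreasing because $\dot f\to0$. Then $\ddot f$ is bounded below by a
positive constant, which contradicts $\dot f\to0$.

Hence $p^+$ is regular and every $\alpha\cdot q$ with $\alpha>0$ tends to
infinity. In this limit the matrices (\ref{T}) become triangular when $W$
is ordered by length. So $I_j$ tends to $F_j(p)$ as a polynomial in $p$,
and $\partial I/\partial p$ tends to the Jacobian matrix of the invariants
at $p^+$. This matrix is invertible, which proves Theorem 2. \hfill$\Box$

\section{Conclusion}

Theorem 1 is stable under gauge transformations $L\to UL\,U^{-1}$ with
$U=U(q)$. Up to conjugation, such a transformation adds to $R$ the term
$(U^{-1}\otimes{\bf 1})\{U\x L\}$, which does not depend on $p$. Therefore
no such transformation gives a numerical $R$-matrix on an excluded orbit,
in contrast with the simplex \cite{FP}.

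The results also apply to each of the two Lax matrices
$L^\pm=L\pm i\omega\,{\rm diag}(\mu\cdot q)$ of the confined rational
model (Type V). They are obtained from $L$ by the canonical shifts
$p\to p\pm i\omega q$. Each has the $R$-matrix $R(q,p\pm i\omega q)$, and
each has a momentum-independent one exactly when $O$ is classical.

The converse in Theorem 1(a) cannot hold for every odd $w$, since it fails
for odd elliptic $w$ with four or more particles \cite{BS}. We have not
completed the classification with spectral parameter in ranks two and
three. Nor have we treated complex $\xi$, or Lax matrices outside the
family (\ref{L}).

\end{document}
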